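# The generalized inviscid Proudman–Johnson equation with arbitrary data: lifespan, basins of attraction and blow-up rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarria and Saxton determined when periodic solutions of the generalized inviscid Proudman–Johnson equation blow up, assuming that the initial slope follows a power law at its extrema. We treat all $C^1$ data. For $\lambda>0$ we compute the lifespan up to optimal constants, and we characterize the data whose rescaled solutions converge in $C^1$. We show that $C^{1+2\lambda}$ is the critical regularity: in this class every solution either has bounded gradient or blows up at the rate $(T-t)^{-1}$, while just below it the gradient can grow arbitrarily fast, in finite or infinite time. For all $\lambda\ne0$ we give necessary and sufficient conditions for one-sided blow-up and for $L^p$ blow-up. For $\lambda=1$ we prove large-data convergence to equilibrium and an instability conjecture of Collot, Prange and Tan.

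## 1. Introduction

We study, on $\mathbb T=\mathbb R/\mathbb Z$, the equation
$$u_{xt}+uu_{xx}-\lambda u_x^2=-(1+\lambda)\int_{\mathbb T}u_x^2\,dx. \tag{1}$$
A *solution* is a function $u\in C^1(\mathbb T\times[0,T))$ satisfying
$$\partial_x(u_t+uu_x)=(1+\lambda)\Big(u_x^2-\int_{\mathbb T}u_x^2\Big).$$
The equation is invariant under $u\mapsto u(x+y(t),t)-y'(t)$, so we normalize by $u(0,t)=0$. Odd reflection makes the Dirichlet problem on an interval a special case. We assume $\lambda\neq0$, since all solutions are global when $\lambda=0$ [SS1].

Throughout, $u_0\in C^1(\mathbb T)$ is nonconstant, $T$ is the lifespan, and $\gamma(\alpha,t)$ is the flow of $u$. Put
$$\sigma=\operatorname{sgn}\lambda,\qquad g=\max(\sigma u_0')-\sigma u_0',\qquad E=\{g=0\},\qquad \Omega(t)=\max u_x-\min u_x .$$
Then $\Omega/2\le\|u_x\|_\infty\le\Omega$. Every continuous $g\not\equiv0$ with $\min g=0$ arises from some datum.

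### Previous results

Sarria and Saxton [SS1] found a Lagrangian formula for the solution, including a double integral for $T$. They evaluated it for smooth data for which $g$ has nondegenerate zeros. For these data their main theorem gives:

- global existence for $\lambda\in[0,1]$;
- two-sided, everywhere blow-up for $\lambda\notin(-2,1]$;
- one-sided blow-up for $\lambda\in(-2,0)$.

In [SS2] they treated finitely many zeros of the form $g\sim C|\alpha-a|^q$, for which the threshold is $\lambda=q/2$. The limits in both papers are taken along individual characteristics and do not determine the shape of $u(\cdot,t)$. Other sufficient conditions for global existence or blow-up are due to Okamoto [O] and Kogelbauer [K].

Separable solutions were constructed in [CISY, O, CINT]. Convergence to a profile has been proved by perturbative methods in the following cases.

- Guo and Jiu [GJ] treat $\lambda$ near $1$ and data near a sine. They also treat $\lambda=1$ with certain $C^{2,\kappa}$ data, for $\kappa$ near $1$.
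- Collot, Prange and Tan [CPT] treat the Dirichlet problem on $[-\pi,\pi]$ with $\lambda=1$. They show that small $C^3$ perturbations of $u_x=\mu\cos x$, $\mu>0$, converge to a nearby cosine at the rate $e^{-\mu t/2}$, and that this can fail below $C^2$. They conjecture that the other steady states are unstable.
- Collot, Ibrahim and Lin [CIL] construct stable focusing blow-up for the Dirichlet problem with $\lambda=1$. The asymptotics are refined in [CIQ].

### New results

Let $g_*$ be the nondecreasing rearrangement of $g$ on $(0,1)$, and let $\mathrm B$ be the beta function.

**Theorem 1 (lifespan).** *Let $\lambda>0$, and put*
$$L=2\int_0^1\frac{r^{2\lambda-1}}{g_*(r)}\,dr\in(0,\infty],\qquad c_\lambda=\Big[\tfrac1{2\lambda}\mathrm B\big(\tfrac1{2\lambda},\tfrac1{2\lambda}\big)\Big]^{2\lambda}.$$
*Then*
$$L\le T\le c_\lambda L\quad(\lambda\ge\tfrac12),\qquad c_\lambda L\le T\le L\quad(\lambda\le\tfrac12),$$
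*and all the constants are optimal. In particular, blow-up occurs if and only if $1/g$ lies in the Lorentz space $L^{1/(2\lambda),1}(\mathbb T)$.*

The values $\lambda=\frac12$ and $\lambda=1$ describe stagnation-point flows of the 3D and 2D Euler equations. For them the theorem gives $T=2\int_{\mathbb T}1/g$ and $L\le T\le\frac{\pi^2}4L$, respectively.

To describe the profiles, call a positive measurable function $h$ *regularly varying of index $q$* if $h(r\xi)/h(r)\to\xi^q$ as $r\downarrow0$, for every $\xi>0$. We say that $u_0$ **has index** $q\in(0,\infty)$ if $E=\{a_1,\dots,a_N\}$ is finite and, for some such $h$,
$$\lim_{r\downarrow0}\frac{g(a_j\pm r)}{h(r)}=c_j^\pm\in(0,\infty],$$
with at least one $c_j^\pm$ finite. We call $u_0$ **balanced** if all the $c_j^\pm$ are finite.

Define $\beta\in(0,\infty]$ and $W:[0,\beta)\to(0,1]$ by
$$\beta=\int_0^\infty(1+s^q)^{-1/\lambda}ds,\qquad W\Big(\int_0^\xi(1+s^q)^{-1/\lambda}ds\Big)=\frac1{1+\xi^q}.$$
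We have $\beta<\infty$ exactly when $0<\lambda<q$. In that case put $W(\beta)=0$ and
$$S=\sum_{j,\pm}(c_j^\pm)^{-1/q},\qquad \ell_j^\pm=(c_j^\pm)^{-1/q}/S .$$
Tile $\mathbb T$ by arcs $[x_j-\ell_j^-,x_j+\ell_j^+]$ in the cyclic order of the $a_j$, and set
$$Z(x_j\pm\ell_j^\pm y)=W(\beta y)\quad(0\le y\le1),\qquad V=Z-1+\lambda/q, \tag{2}$$
omitting half-arcs of length zero. The tiling is positioned by $x_j=\lim_{t\uparrow T}\gamma(a_j,t)$; we prove that these limits exist.

**Theorem 2 (profiles and their basins).** *In (a)–(c) let $\lambda>0$. All limits are as $t\uparrow T$.*

*(a) The function $u_x/\Omega$ converges uniformly if and only if $u_0$ is balanced of some index $q>\lambda$.*

*(b) Suppose $u_0$ has index $q>\lambda$. Then $u_x/\Omega\to V$ in $L^p$ for every $p<\infty$, and uniformly if $u_0$ is balanced. Moreover,*
$$\begin{aligned}
&T<\infty\ \text{ and }\ (T-t)\Omega\to\frac{q}{\lambda(2\lambda-q)}&&\text{if }q<2\lambda,\\
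&T=\infty\ \text{ and }\ t\,\Omega\to\frac{q}{\lambda(q-2\lambda)}&&\text{if }q>2\lambda,\\
&T=\infty\ \text{ and }\ \Omega\to(\beta S)^{-2\lambda}&&\text{if }h(r)=r^{2\lambda}.
\end{aligned}$$

*(c) The function $u_x$ converges uniformly to a nonzero limit if and only if $u_0$ is balanced with $h(r)=r^{2\lambda}$.*

*(d) Suppose $u_0$ has index $q$, and that $\lambda\ge q$ or $\lambda<0$. Then $T<\infty$ and $|\lambda|(T-t)\Omega\to1$. There is a scale $\rho(t)\to0$ such that, whenever $c_j^\pm<\infty$,*
$$\lambda(T-t)\,u_x\big(\gamma(a_j,t)\pm\rho(t)y,\,t\big)\to W\big((c_j^\pm)^{1/q}y\big)$$
*locally uniformly in $y\ge0$. If $h(r)=r^q$, then $\rho\asymp(T-t)^{1/q-1/\lambda}$ for $\lambda\ne q$, and $\rho\asymp|\log(T-t)|^{-1}$ for $\lambda=q$.*

A smooth datum for which $g$ has no zero of infinite order has index equal to the largest order of a zero. In the generic case there is a single nondegenerate zero $a$. Theorem 2 then sharpens the main theorem of [SS1] as follows, without any smallness or symmetry assumption.

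| Range | Behaviour as $t\uparrow T$ |
|---|---|
| $0<\lambda<1$ | $t\,u_x\to V/(\lambda(1-\lambda))$ uniformly |
| $\lambda=1$ | $u_x\to-\frac{u_0'''(a)}{4\pi^2}\cos2\pi(x-x_1)$ uniformly |
| $1<\lambda<2$ | $(T-t)u_x\to V/(\lambda(\lambda-1))$ uniformly |
| $\lambda=2$ | profile $\operatorname{sech}^2$, at scale $1/\log\frac1{T-t}$ |
| $\lambda>2$ or $\lambda<0$ | profile $W$, at scale $(T-t)^{1/2-1/\lambda}$ |

For $\kappa>0$ write $\mathcal C^\kappa=C^{n,\kappa-n}$, where $n$ is the integer with $n<\kappa\le n+1$.

**Theorem 3 (critical regularity).** *Let $\lambda>0$.*

*(a) If $u_0'\in\mathcal C^{2\lambda}$, then either $T=\infty$ and $\Omega$ is bounded, or $T<\infty$ and $(T-t)\Omega$ has a finite positive limit.*

*(b) Let $b$ be a positive $C^1$ function of one of the following two kinds:*

- *(i) $b$ is defined on $(0,1]$, and $b\to\infty$ and $(1/b)'\to0$ at $0$;*
- *(ii) $b$ is defined on $[1,\infty)$, and $(1/b)'\to0$ at $\infty$.*

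*Then there is a datum, smooth except at one point and with $u_0'\in\mathcal C^\kappa$ for every $\kappa<2\lambda$, such that $\Omega(t)\sim b(\tau(t))$. In case (i), $T<\infty$ and $\tau(t)\sim T-t$. In case (ii), $T=\infty$ and $\tau(t)\sim t$.*

*(c) In particular, such data realize $\Omega\sim(T-t)^{-k}$ for every $k>1$, and $\Omega\sim t^k$ for every $k>-1$. For any positive nondecreasing $\phi$, they also realize $\Omega(t)\ge\phi(1/(T-t))$ near a finite $T$, and $\Omega(t)\ge\phi(t)$ near $T=\infty$.*

Next, call a blow-up *one-sided* if $\sigma u_x$ stays bounded below. Put $I_p=\int_{\mathbb T}g^{-p-1/\lambda}$, with the convention $0^0=1$.

**Theorem 4 (type of singularity).** *Suppose $T<\infty$, as is always the case when $\lambda<0$.*

*(a) For $1\le p<\infty$, $\sup_t\|u_x\|_p<\infty$ if and only if $I_p<\infty$.*

*(b) The blow-up is one-sided if and only if $I_1<\infty$. In that case $u_x(\gamma(\alpha,t),t)$ has a finite limit for every $\alpha\notin E$. Otherwise $\liminf\sigma u_x(\gamma(\alpha,t),t)=-\infty$ for every $\alpha\notin E$. In both cases $\limsup\sigma u_x(\gamma(\alpha,t),t)=+\infty$ for $\alpha\in E$.*

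For nondegenerate zeros and $\lambda<0$, the norm $\|u_x\|_p$ is thus bounded exactly when $\lambda>-2/(2p-1)$. For general $p$, the range $-2/p<\lambda\le-2/(2p-1)$ was left open in [SS1].

**Theorem 5 (the case $\lambda=1$).** *Consider (1) with $\lambda=1$ on $[-\pi,\pi]$, with $u(\pm\pi,t)=0$ and with the integral replaced by the mean. Let $u_0\in C^4$. Suppose $u_0'$ attains its maximum only at an interior point $a$, and that $\mu=-u_0'''(a)>0$. Then $T=\infty$ and*
$$\|u_x(\cdot,t)-\mu\cos x\|_{C^1}\le C(u_0)\,(1+t)\,e^{-\mu t}.$$
*Every nonzero $C^3$ steady state whose slope is not a positive multiple of $\cos x$ is unstable: arbitrarily small smooth perturbations make $u_x$ leave a fixed $L^\infty$ neighbourhood of that slope.*

This removes the smallness assumption from the convergence result of [CPT], essentially doubles its exponent, and proves the conjecture stated in [CPT, §1.2].

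Our starting point is the formula of [SS1], which we rederive for $C^1$ solutions in a form adapted to scaling. The use of regular variation to describe domains of attraction follows the work of Niethammer–Pego [NP] and Menon–Pego [MP] on coarsening and coagulation.

## 2. The representation formula

For $\varepsilon>0$ define
$$K=\int_{\mathbb T}(\varepsilon+g)^{-1/\lambda},\qquad K_1=\int_{\mathbb T}(\varepsilon+g)^{-1-1/\lambda}=-\lambda K',$$
$$\Phi=\varepsilon^{1/\lambda}K=\int_{\mathbb T}(1+g/\varepsilon)^{-1/\lambda},\qquad A=\frac1{\varepsilon K^{2\lambda}}=\frac{\varepsilon}{\Phi^{2\lambda}},\qquad\theta=\frac{\varepsilon K_1}K\in(0,1).$$

**Lemma 6** (cf. [SS1, §3]). *There is a unique maximal solution, and $T=|\lambda|^{-1}\int_0^\infty K^{2\lambda}d\varepsilon$. Define $\varepsilon=\varepsilon(t)$ by $t=|\lambda|^{-1}\int_\varepsilon^\infty K^{2\lambda}$. Then*
$$\gamma_\alpha=\frac{(1+g/\varepsilon)^{-1/\lambda}}{\Phi},\qquad u_x=\sigma A\,(z-\theta),\qquad\text{where }\ z(\gamma(\alpha,t),t)=\frac{\varepsilon}{\varepsilon+g(\alpha)}. \tag{3}$$

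*Proof.* Let $u$ be a solution and put $P=u_t+uu_x$. Both $P$ and $P_x$ are continuous, and $\ddot\gamma=P(\gamma,t)$. Hence $\dot\gamma_\alpha=u_x(\gamma,t)\gamma_\alpha$ and $\ddot\gamma_\alpha=P_x(\gamma,t)\gamma_\alpha$. The function $w=\gamma_\alpha^{-\lambda}$ therefore satisfies
$$\ddot w/w=\lambda\big[(1+\lambda)u_x^2-P_x\big](\gamma,t). \tag{4}$$
By the equation, the right side depends only on $t$.

Initially $w=1$ and $\dot w=-\lambda u_0'=|\lambda|g+\text{const}$. Thus $w=w_0(t)+w_1(t)g$, where $w_0$ and $w_1$ solve the same linear equation and
$$w_0(0)=1,\qquad w_1(0)=0,\qquad w_0\dot w_1-\dot w_0w_1=|\lambda|.$$
Also $w_0>0$, because it is the value of $w$ on $E$. Put $\eta=w_1/w_0$. The Wronskian identity and the constraint $\int\gamma_\alpha=1$ give
$$\dot\eta=|\lambda|w_0^{-2},\qquad w_0=\Big(\int_{\mathbb T}(1+\eta g)^{-1/\lambda}\Big)^{\lambda},\qquad\eta(0)=0. \tag{5}$$
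With $\varepsilon=1/\eta$ this reads $\dot\varepsilon=-|\lambda|K^{-2\lambda}$, so $\eta$ is finite exactly on $[0,T)$. The formula for $\gamma_\alpha$ follows, and $u_x(\gamma,t)=\partial_t\log\gamma_\alpha$ gives the rest of (3). This proves uniqueness and the upper bound on the lifespan.

Conversely, define $\eta$ and $w_0$ on $[0,T)$ by (5), and set
$$w=w_0(1+\eta g),\qquad \gamma=\int_0^\alpha w^{-1/\lambda},\qquad u=\dot\gamma\circ\gamma^{-1}.$$
Then $u$ is $C^1$ and periodic, and $u_t+uu_x=P:=\ddot\gamma\circ\gamma^{-1}$. The Wronskian of $w_0$ and $w_0\eta$ is constant, so $\ddot w/w=\ddot w_0/w_0$. By (4), $P_x-(1+\lambda)u_x^2$ depends only on $t$. Periodicity of $P$ identifies it as $-(1+\lambda)\int u_x^2$. Finally, $u_x(\cdot,0)+\sigma g$ is constant, so $u(\cdot,0)=u_0$. ∎

The limit $t\uparrow T$ corresponds to $\varepsilon\downarrow0$. With $G=\max g$, (3) gives
$$\theta=\int_{\mathbb T}z\,dx,\qquad \Omega=\frac{AG}{\varepsilon+G}\sim A.$$
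Direct differentiation gives
$$\dot\varepsilon=-|\lambda|\varepsilon A,\qquad\frac{\varepsilon\Phi'}{\Phi}=\frac{1-\theta}{\lambda},\qquad\frac{d}{dt}\frac1A=|\lambda|(2\theta-1). \tag{6}$$

**Lemma 7.** *If $T<\infty$, then $A\to\infty$. Suppose that $\theta\to\theta_*$ as $t\uparrow T$.*

- *If $\theta_*<\frac12$, then $T<\infty$ and $1/A\sim|\lambda|(1-2\theta_*)(T-t)$.*
- *If $\theta_*>\frac12$, then $T=\infty$ and $1/A\sim|\lambda|(2\theta_*-1)t$.*

*For $\lambda<0$ we always have $\theta\to0$, and hence $T<\infty$.*

*Proof.* By (6), $\int^TA\,dt=\infty$ and $1/A$ is Lipschitz in $t$. If $T<\infty$, then $1/A$ has a limit at $T$, and this limit must be $0$. The two cases now follow by integrating the last identity in (6) and using $1/A>0$.

For $\lambda<0$, bounded convergence gives
$$K\to\int g^{1/|\lambda|}>0,\qquad \varepsilon K_1=\int\frac{\varepsilon}{\varepsilon+g}(\varepsilon+g)^{1/|\lambda|}\to0.\qquad∎$$

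Put $D(s)=|\{g\le s\}|$. For $\lambda>0$ we have $\gamma_\alpha\le1/\Phi$. This and the definition of $\Phi$ give, for $R>0$,
$$\Big|\Big\{z(\cdot,t)\ge\frac1{1+R}\Big\}\Big|\le\frac{D(R\varepsilon)}{\Phi(\varepsilon)},\qquad D(\varepsilon)\le2^{1/\lambda}\Phi(\varepsilon). \tag{7}$$

## 3. Proof of Theorem 1

We use Minkowski's integral inequality twice, as in the theory of Hardy inequalities for monotone functions. For nonnegative integrands it holds for exponents at least $1$, and it is reversed for exponents in $(0,1]$.

Let $p=2\lambda$ and $\|f\|=\big(\int_0^\infty f(s)^ps^{-2}ds\big)^{1/p}$. Let $\nu$ be the probability measure on $(0,\infty)$ with $\nu([y,\infty))=(1+y)^{-1/\lambda}$. By Lemma 6 and Tonelli's theorem,
$$\lambda T=\|\Phi\|^p,\qquad\lambda L=\|D\|^p,\qquad\Phi(\varepsilon)=\int D(\varepsilon y)\,d\nu(y).$$
We have $\|D(y\,\cdot)\|=y^{1/p}\|D\|$ and
$$\int y^{1/p}d\nu=\tfrac2p\mathrm B\big(1+\tfrac1p,\tfrac1p\big)=c_\lambda^{1/p}.$$
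Minkowski's inequality therefore gives $T\le c_\lambda L$ for $p\ge1$, and $T\ge c_\lambda L$ for $p\le1$.

For the other bounds, write $D(s)^p=m([0,s])$ with $m$ a probability measure. Then $\int s^{-1}dm=\lambda L$, and
$$\Phi(\varepsilon)^p=\Big\|\int\mathbf 1_{\{\varepsilon y\ge s\}}\,dm(s)\Big\|_{L^{1/p}(d\nu(y))},\qquad\big\|\mathbf 1_{\{\varepsilon y\ge s\}}\big\|_{L^{1/p}(d\nu(y))}=\frac{\varepsilon^2}{(\varepsilon+s)^2}.$$
Hence $\varepsilon^{-2}\Phi^p\le\int(\varepsilon+s)^{-2}dm(s)$ for $p\le1$, and the reverse inequality holds for $p\ge1$. Integrating in $\varepsilon$ gives $T\le L$ and $T\ge L$, respectively.

To prove optimality, take $g=|2\alpha|^q$ on $[-\frac12,\frac12]$ with $0<q<p$. Then $\lambda L=p/(p-q)$.

As $q\downarrow0$, $g$ increases to $1$ almost everywhere. By dominated convergence $\lambda T\to1$, so $T/L\to1$.

For $q\uparrow p$, note that
$$\varepsilon^{-1/q}\Phi(\varepsilon)=\int\min(y,1/\varepsilon)^{1/q}d\nu\to c_\lambda^{1/p}\qquad\text{as }(\varepsilon,q)\to(0,p).$$
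For fixed $\delta>0$ we have $\int_0^\delta\varepsilon^{p/q-2}d\varepsilon\sim\lambda L\to\infty$, while $\int_\delta^\infty\Phi^p\varepsilon^{-2}d\varepsilon\le1/\delta$. Letting $q\uparrow p$ and then $\delta\downarrow0$ gives $T/L\to c_\lambda$. ∎

**Corollary 8.** *Let $\lambda>0$ and let $\omega\not\equiv0$ be a concave modulus of continuity. All data with $|u_0'(x)-u_0'(y)|\le\omega(|x-y|)$ give global solutions if and only if $\int_0^1r^{2\lambda-1}\omega(r)^{-1}dr=\infty$.*

*Proof.* Such data satisfy $g_*(r)\le\omega(r/2)$, with equality when $g=\omega(|\alpha|)$ on $[-\frac12,\frac12]$. Apply Theorem 1. ∎

For $\lambda=\frac12$ this is exactly Osgood's condition on $u_0'$.

## 4. Proof of Theorem 2

We use four standard facts about a regularly varying function $h$ of index $q>0$ [BGT, Theorems 1.5.2, 1.5.6, 1.5.12 and 1.8.2].

- **(R1)** The convergence $h(r\xi)/h(r)\to\xi^q$ is uniform for $\xi$ in bounded subsets of $(0,\infty)$.
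- **(R2)** For $0<q'<q$ there is $r_0>0$ such that $h(r\xi)\ge\frac12\xi^{q'}h(r)$ whenever $1\le\xi\le r_0/r$.
- **(R3)** If $h$ is continuous and strictly increasing near $0$, its inverse is regularly varying of index $1/q$.
- **(R4)** There is a smooth $\tilde h\sim h$ with $r^n\tilde h^{(n)}(r)/\tilde h(r)\to q(q-1)\cdots(q-n+1)$ for every $n\ge1$.

### Rescaling near the zeros

Suppose $u_0$ has index $q$. By (R4) we may take $h$ continuous and strictly increasing near $0$. Define $r=r(\varepsilon)$ by $h(r)=\varepsilon$, and put
$$F_j^\pm(\xi)=g(a_j\pm r\xi)/\varepsilon .$$
Then $F_j^\pm(\xi)\to c_j^\pm\xi^q$ for $\xi>0$. By (R1), the convergence is locally uniform on $[0,\infty)$ when $c_j^\pm<\infty$.

Fix $q'\in(0,q)$, with $q'>\lambda$ if $q>\lambda$. By (R2) there are $c_0,r_0>0$ such that
$$F_j^\pm(\xi)\ge c_0\xi^{q'}\quad(1\le\xi\le r_0/r),\qquad\varepsilon=O(r^{q'}). \tag{8}$$
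Shrink $r_0$ so that the arcs $J_j=[a_j-r_0,a_j+r_0]$ are disjoint, and so that $0\in J_j$ only if $a_j=0$. Outside these arcs $g$ is bounded below by a positive constant. By (3),
$$\gamma(a_j\pm r\xi,t)-\gamma(a_j,t)=\pm\frac r\Phi\int_0^\xi(1+F_j^\pm)^{-1/\lambda},\qquad z\big(\gamma(a_j\pm r\xi,t),t\big)=\frac1{1+F_j^\pm(\xi)}. \tag{9}$$

### Proof of (b), and of sufficiency in (a)

Let $0<\lambda<q$. By (8) and dominated convergence, the half of $J_j$ on the side $\pm$ contributes
$$r\big(\beta\,(c_j^\pm)^{-1/q}+o(1)\big)$$
to $\Phi$. The complement of the arcs contributes $O(\varepsilon^{1/\lambda})=o(r)$. Hence
$$\Phi\sim\beta Sr,\qquad A\sim(\beta S)^{-2\lambda}\,\frac{h(r)}{r^{2\lambda}}. \tag{10}$$
It follows that the images under $\gamma$ of the two halves of $J_j$ have lengths tending to $\ell_j^\pm$. The image of the complement has measure tending to $0$. Since $\gamma(0,t)=0$, the points $\gamma(a_j,t)$ converge to points $x_j$ that give a tiling as in (2).

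Suppose $u_0$ is balanced, and fix $R>1$. By (9), uniformly for $0\le\xi\le R$,
$$\gamma(a_j\pm r\xi,t)\to x_j\pm\frac{\ell_j^\pm}{\beta}\int_0^{(c_j^\pm)^{1/q}\xi}(1+s^q)^{-1/\lambda}ds .$$
At the limit point, $Z$ equals $(1+c_j^\pm\xi^q)^{-1}$, which is also the limit of $z$. Thus $z-Z\to0$ uniformly on the images of the arcs $[a_j-rR,a_j+rR]$.

On the remaining arcs, (8) gives $z\le CR^{-q'}+o(1)$. The images of these arcs converge to arcs on which $Z\le CR^{-q}$. Letting $R\to\infty$ shows that $z\to Z$ uniformly.

If $u_0$ is not balanced, apply the same computation to the sides with $c_j^\pm<\infty$. The limits of the corresponding images fill $\mathbb T$ up to a set whose measure tends to $0$ as $R\to\infty$. So $z\to Z$ in measure. Since $0\le z\le1$, it also converges in every $L^p$ with $p<\infty$.

In both cases,
$$\theta\to\int_{\mathbb T}Z=\frac1\beta\int_0^\infty(1+\xi^q)^{-1-1/\lambda}d\xi=1-\frac\lambda q .$$
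The last equality follows from the integration by parts
$$\beta=\frac q\lambda\int_0^\infty\xi^q(1+\xi^q)^{-1-1/\lambda}d\xi.$$
Therefore $u_x/\Omega\to V$. Lemma 7 gives the rates for $q\ne2\lambda$. If $h=r^{2\lambda}$, then $A\to(\beta S)^{-2\lambda}$ by (10), and $T=\infty$ by Lemma 7.

### Proof of necessity in (a)

Suppose $u_x/\Omega$ converges uniformly. We have $z=1+(u_x-\max u_x)/A$ and $A\sim\Omega$. So $z$ converges uniformly to a continuous function $Z_\infty$ with maximum $1$ and minimum $0$.

*Step 1: the index.* Define $q\in(\lambda,\infty)$ by $\int Z_\infty=1-\lambda/q$. By (6), $\Phi$ is strictly increasing and $\varepsilon\Phi'/\Phi\to1/q$. Thus $\Phi$ is regularly varying of index $1/q$. By (R3), $h=\Phi^{-1}$ is regularly varying of index $q$. Put $r=\Phi(\varepsilon)$.

*Step 2: trajectories from $E$ converge.* Fix $\delta>0$. For small $\varepsilon$ we have $z\ge1/(1+\delta)$ on $\{Z_\infty=1\}$. By (7),
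$$|\{Z_\infty=1\}|\le\lim_{\varepsilon\to0}2^{1/\lambda}\frac{\Phi(\delta\varepsilon)}{\Phi(\varepsilon)}=2^{1/\lambda}\delta^{1/q}.$$
So $\{Z_\infty=1\}$ has measure zero. For $a\in E$, the limit points of $\gamma(a,t)$ in $\mathbb T$ form a connected subset of this null set. Hence $\gamma(a,t)$ converges to a point $x_a$ with $Z_\infty(x_a)=1$.

*Step 3: the behaviour of $g$ at $a$.* Put $X_\varepsilon(\xi)=\gamma(a+r\xi,t)$. By (3),
$$X_\varepsilon'(\xi)=z(X_\varepsilon(\xi),t)^{1/\lambda}=\Big(1+\frac{g(a+r\xi)}{h(r)}\Big)^{-1/\lambda}\le1 .$$
Choose $\xi_0>0$ so that $Z_\infty>\frac12$ within distance $2\xi_0$ of $x_a$. We have
$$\int_{X_\varepsilon(0)}^{X_\varepsilon(\pm\xi_0)}z^{-1/\lambda}dx=\pm\xi_0 .$$
On that neighbourhood the integrand converges uniformly to a positive continuous function. Hence $X_\varepsilon(\pm\xi_0)$ converges, and
$$\frac{g(a\pm r\xi_0)}{h(r)}=\frac1{z(X_\varepsilon(\pm\xi_0),t)}-1$$
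has a finite limit. By regular variation, $g(a\pm r)/h(r)\to c^\pm\in[0,\infty)$.

Suppose $c^+=0$. Then $X_\varepsilon'(\xi)\to1$ for every $\xi>0$, so $X_\varepsilon(2)-X_\varepsilon(0)\to2$. This is impossible, because that difference is less than $1$ as soon as $2r<1$. So $c^+>0$, and likewise $c^->0$.

Every point of the compact set $E$ is therefore isolated. Hence $E$ is finite, and $u_0$ is balanced of index $q$.

### Proof of (c)

Sufficiency is contained in (b). Conversely, suppose $u_x$ has a nonzero uniform limit. This limit has mean zero, so $\Omega$ has a finite positive limit. By (a), $u_0$ is balanced of some index $q>\lambda$. By (10), $h(r)/r^{2\lambda}$ has a finite positive limit, so $h$ may be replaced by $r^{2\lambda}$.

### Proof of (d)

Now $\beta=\infty$. Put $\rho=r/\Phi$.

If $\lambda<0$, then $\Phi\to\infty$, so $\rho\to0$. Also $\theta\to0$ by Lemma 7.

If $\lambda\ge q$, Fatou's lemma on a side with $c_j^\pm<\infty$ gives $\Phi/r\to\infty$, so again $\rho\to0$. By (8), $D(R\varepsilon)=O(r)$ for each fixed $R$. Then (7) shows that $z\to0$ in measure, so again $\theta\to0$.

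In both cases Lemma 7 gives $T<\infty$ and $|\lambda|(T-t)A\to1$. Hence $\lambda(T-t)u_x=z+o(1)$ uniformly. The convergence to $W$ now follows from (9), the locally uniform convergence of $F_j^\pm$, and $\beta=\infty$.

Finally, let $h=r^q$. Then
$$\rho=\varepsilon^{1/q-1/\lambda}/K,\qquad T-t\asymp1/A=\varepsilon K^{2\lambda}.$$
We have $g\ge c\operatorname{dist}(\cdot,E)^q$, with a matching upper bound on at least one side of one zero. So $K\asymp1$ if $\lambda\ne q$, and $K\asymp\log(1/\varepsilon)$ if $\lambda=q$. This gives the stated scales. ∎

## 5. Proof of Theorem 3

**(a)** Let $n$ be the integer with $n<2\lambda\le n+1$.

Suppose first that all derivatives of $g$ of order at most $n$ vanish at some $a\in E$. Then $g\le C|\alpha-a|^{2\lambda}$. By (7), $\Phi\ge c\,\varepsilon^{1/(2\lambda)}$ for small $\varepsilon$. Hence $A$ stays bounded as $\varepsilon\to0$. Lemma 7 gives $T=\infty$, and $\Omega$ is bounded.

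Otherwise, Taylor's theorem shows that each zero of $g$ is isolated and has even order at most $n$. Then $u_0$ has index $q\le n<2\lambda$, where $q$ is the largest of these orders. Theorem 2(b) or 2(d) gives the second alternative.

The first argument also shows that $\Omega\to0$ if $g=o(|\alpha-a|^{2\lambda})$ at some zero. This covers smooth data with a zero of infinite order.

**(b)** Let $\tau_*=0$ in case (i) and $\tau_*=\infty$ in case (ii). In both cases $1/b(\tau)=o(\tau)$ as $\tau\to\tau_*$. Therefore
$$\varepsilon=\exp\Big(-\lambda\Big|\int_1^\tau b\,\Big|\Big)$$
decreases from $1$ to $0$ as $\tau$ moves from $1$ to $\tau_*$. Let $\tau(\varepsilon)$ be the inverse function, and put $B(\varepsilon)=b(\tau(\varepsilon))$. Then
$$\Big|\frac{d\tau}{d\varepsilon}\Big|=\frac1{\lambda\varepsilon B},\qquad\Big|\frac{\varepsilon B'}B\Big|=\frac{|(1/b)'(\tau)|}\lambda\to0 .$$
With $\beta$ computed for $q=2\lambda$, set
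$$r(\varepsilon)=\frac1{2\beta}\Big(\frac{\varepsilon}{B(\varepsilon)}\Big)^{1/(2\lambda)}.$$
Since $\varepsilon r'/r\to1/(2\lambda)$, this function has an inverse $h$ near $0$, which is regularly varying of index $2\lambda$.

Take $\tilde h$ from (R4). Choose $g$ with $g(0)=0$, equal to $\tilde h(|\alpha|)$ near $0$, and smooth and positive away from $0$. For every $\kappa<2\lambda$ and $n\ge0$ we have $|g^{(n)}(\alpha)|\le C|\alpha|^{\kappa-n}$ near $0$. Hence $g\in\mathcal C^\kappa$.

This datum is balanced of index $2\lambda$, with $S=2$. By (10), $\Phi\sim2\beta r$, which means $A\sim B$. By (6),
$$\Big|\frac{dt}{d\varepsilon}\Big|=\frac1{\lambda\varepsilon A}\sim\Big|\frac{d\tau}{d\varepsilon}\Big|.$$
Integration gives $T<\infty$ and $T-t\sim\tau$ in case (i). It gives $T=\infty$ and $t\sim\tau$ in case (ii). In both cases $\Omega\sim A\sim b(\tau)$.

**(c)** For the power laws take $b=\tau^{-k}$ or $b=\tau^k$. For the last assertion we may assume $\phi\ge1$. In cases (i) and (ii), respectively, take
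$$\frac1{b(\tau)}=\int_0^\tau\frac{\tau-y}{2\phi(2/y)}\,dy,\qquad\frac1{b(\tau)}=\int_\tau^\infty\frac{(y-\tau)e^{-y}}{2\phi(2y)}\,dy .$$
These functions satisfy the hypotheses of (b), with $b(\tau)\ge2\phi(2/\tau)$ and $b(\tau)\ge2\phi(2\tau)$, respectively. Near $T$ we have $\Omega\ge b(\tau)/2$, together with $\tau\le2(T-t)$ in case (i) and $\tau\ge t/2$ in case (ii). The claim follows. ∎

## 6. Proof of Theorem 4

Since $1/A\to0$, the last identity in (6) forces $\theta<\frac12$ along a sequence of times tending to $T$. Along this sequence, $\sigma u_x(\gamma(\alpha,t),t)=A(1-\theta)\to\infty$ for $\alpha\in E$. For the remaining assertions we distinguish two cases.

**Case 1: $K(0+)<\infty$.** Then $K$ has a finite positive limit. Put $f=z/\varepsilon$, whose mean is $\bar f=K_1/K$. By (3),
$$\sigma u_x=K^{-2\lambda}(f-\bar f),\qquad f(\gamma(\alpha,t),t)=\frac1{\varepsilon+g(\alpha)},$$
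and
$$\|f\|_p^p=\frac1K\int_{\mathbb T}(\varepsilon+g)^{-p-1/\lambda}\to\frac{I_p}{K(0+)} .$$
Since $f\ge0$ and $\bar f\to I_1/K(0+)$, part (b) follows.

For (a), first note that $\|f-\bar f\|_p\le2\|f\|_p$. Conversely, $f\le2/G$ on the set $\gamma(\{g>G/2\},t)$, whose measure stays bounded below as $t\uparrow T$. This gives $\bar f\le C(1+\|f-\bar f\|_p)$, and hence
$$\|f\|_p\le C(1+\|f-\bar f\|_p).$$
So $\|u_x\|_p$ is bounded exactly when $I_p<\infty$.

**Case 2: $K(0+)=\infty$.** Then $\lambda>0$ and every $I_p$ is infinite. For $\alpha\notin E$ we have $\gamma_\alpha=(\varepsilon+g)^{-1/\lambda}/K\to0$, so
$$\int_0^tu_x(\gamma(\alpha,s),s)\,ds\to-\infty.$$
Since $T<\infty$, this proves (b).

By Theorem 1, $|E|=0$, so $\gamma_\alpha\to0$ almost everywhere. If $\|u_x\|_1=\|\dot\gamma_\alpha\|_1$ were bounded, then $\gamma_\alpha$ would converge in $L^1$ as $t\uparrow T$, necessarily to $0$. This contradicts $\int\gamma_\alpha=1$. Hence every $\|u_x\|_p$ is unbounded, which proves (a). ∎

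## 7. Proof of Theorem 5

By reflection and rescaling, Section 2 applies with integrals replaced by means over $[-\pi,\pi]$, and with $\gamma(\pm\pi,t)=\pm\pi$.

Write $g=\frac\mu2s^2$, where $s(\alpha)$ has the sign of $\alpha-a$. Since $g\in C^3$ and $g''(a)=\mu$, the function $s$ is $C^1$, with
$$|s|\asymp|\alpha-a|,\qquad s'=1+O(|s|).$$
Put $\varepsilon=\frac\mu2\delta^2$, $\psi=2\arctan(s/\delta)$ and $\delta_1=\delta\log(1/\delta)$. Regarding $z$ as a function of $\alpha$, we have
$$z=\frac{\delta^2}{\delta^2+s^2}=\frac{1+\cos\psi}2,\qquad\psi'=\frac{2s'z}\delta,\qquad\gamma_\alpha=\frac z\Phi .$$
Moreover $\psi(\pm\pi)=\pm\pi+O(\delta)$ and $\int|1-s'|\,z\,d\alpha=O(\delta\delta_1)$. Therefore, uniformly in $\alpha$,
$$\int_{-\pi}^\alpha z=\frac\delta2\big(\psi(\alpha)+\pi+O(\delta_1)\big).$$
This gives, in turn,
$$\Phi=\tfrac\delta2\big(1+O(\delta_1)\big),\qquad\gamma=\psi+O(\delta_1),\qquad A=2\mu+O(\delta_1).$$
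In particular $T=\infty$, by Lemma 7.

In the variable $x$ we now have $z=\frac12(1+\cos x)+O(\delta_1)$. Hence $\theta=\frac12+O(\delta_1)$ and
$$u_x=\mu\cos x+O(\delta_1).$$
Since $|s\sin\psi|\le2\delta$, we also have
$$u_{xx}=-\frac{A\psi'\sin\psi}{2\gamma_\alpha}=-\frac{A\Phi}{\delta}\,s'\sin\psi=-\mu\sin x+O(\delta_1).$$
By (6), $\dot\delta=-(\mu+O(\delta_1))\delta$. Because $\delta_1/\delta$ is integrable at $\delta=0$, this gives $\mu t=\log(1/\delta)+O(1)$. Hence $\delta_1\le C(1+t)e^{-\mu t}$, which proves the estimate.

It remains to prove instability. By [CPT, Proposition 2.1], the slope of a nonzero $C^3$ steady state is $v=c\cos kx$ with $k\ge1$, or $v=c\sin((k+\frac12)x)$ with $k\ge0$, where $k$ is an integer and $c\ne0$. Each such $v$ attains its maximum over $\mathbb R$ at some point $a\in[-\pi,\pi]$.

Choose an interior point $a'$ close to $a$ and a small $\zeta>0$, and set
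$$u_0'(x)=v(x-a'+a)-\zeta(x-a')^2+\text{const},$$
with the constant chosen to give mean zero. This slope is as close to $v$ in $C^\infty$ as we wish. It has a unique, nondegenerate maximum, at $a'$. By the first part, $u_x$ converges uniformly to a point of the closed ray $\{\mu\cos x:\mu\ge0\}$. If $v$ is not on this ray, it lies at a positive $L^\infty$ distance from it, and this distance does not depend on the perturbation. ∎
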